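\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\M}{{\mathcal M}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Ex}{{\mathbb E}}
\newcommand{\D}{{\mathsf D}}
\newcommand{\GvN}{\Gamma_{\mathrm{vN}}}
\newcommand{\Gfin}{\Gamma_{\mathrm{fin}}}

\begin{document}

\title[Entropy conditioned on von Neumann algebras]{Split matroids and information inequalities for entropy conditioned on von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\it MR(2020) Subject Classification}. Primary 94A17, 46L53; Secondary 05B35, 20F67, 81P17.}
\thanks{{\it Keywords.} Von Neumann algebra, conditional entropy, non-Shannon inequality, paving matroid, V\'amos matroid, complex of groups.}

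\begin{abstract}
We prove that the rank function of every split matroid, in particular of every paving matroid, is a limit of entropy functions of classical random variables conditioned on a tracial von Neumann algebra. For four variables we determine the closure of these conditional entropy functions: it is the whole polymatroid cone. Thus no non-Shannon inequality in four variables survives this kind of conditioning. The proof combines progression-free sets, Young subgroups and a nonpositively curved complex of finite groups. The algebras we use are group von Neumann algebras, and we leave open whether matrix algebras suffice.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X_i)_{i\in E}$ be finitely many random variables with finite ranges, and let $H(X_S)$ denote the Shannon entropy of the subfamily indexed by $S\subset E$. The function $S\mapsto H(X_S)$ is monotone and submodular. The linear consequences of these two properties are called Shannon inequalities. Zhang and Yeung \cite{ZY98} discovered that four variables satisfy one more inequality,
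\begin{equation}\label{ZY}
2I(C:D)\le I(A:B)+I(A:CD)+3I(C:D|A)+I(C:D|B).
\end{equation}
Further ones were found by Dougherty, Freiling and Zeger \cite{DFZ06}, and Mat\'u\v{s} \cite{Mat07} showed that no finite list of them is complete.

All these inequalities remain true when every entropy is conditioned on an additional random variable. It is natural to ask which of them remain true when the conditioning system is quantum. The classical proofs adjoin conditionally independent copies of some variables, and a quantum system cannot be copied. We refer to the next section for the definitions used below.

The question belongs to the study of von Neumann entropy inequalities begun by Pippenger \cite{Pip03}. Cadney, Linden and Winter \cite{CLW12} raised the possibility that every balanced classical inequality holds for quantum states; see also \cite[Problem 7.5]{Wal14}. This would include the conditional form of \eqref{ZY}, and it is true for stabilizer states \cite{LMRW13,GW13}. Very recently it was disproved. Sun \cite{Sun26} found a pure five-party state which violates \eqref{ZY} conditioned on the fifth party, and Fanizza \cite{Fan26} showed that classical inequalities can be violated without entanglement. Sun's example rests on the fact that conditioning on a purifying system produces the polymatroid dual of a classical entropy function. That such a dual can violate classical inequalities goes back to Kaced \cite{Kac18}.

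These results leave open how far the failure goes, and whether anything beyond the Shannon inequalities survives. The basic test is the V\'amos matroid, the standard example excluded by \eqref{ZY}. It is isomorphic to its dual, so duality by itself gives no access to it.

In this paper we answer the question for four variables when the conditioning system is a tracial von Neumann algebra: only the Shannon inequalities survive. For any number of variables we realize all split matroids in the limit. This class contains the V\'amos matroid and all other paving matroids, which are conjectured to make up almost all matroids \cite{MNWW11}. Side information modelled by a von Neumann algebra has been studied for instance in \cite{BFS16}. It is more general than the finite-dimensional side information of the works above, and we do not prove our theorems for matrix algebras. Our arguments also say nothing about the unconditioned inequality \eqref{ZY} for four quantum systems.

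Several ingredients of the proof have a history. The link between entropies and orders of subgroups is due to Chan and Yeung \cite{CY02}. The passage from Behrend's sets \cite{Beh46} to dense triangle-free configurations is that of Ruzsa and Szemer\'edi \cite{RS78}. Cohn and Umans \cite{CU03} used three Young subgroups to obtain trivial triple products in a group of nearly minimal order. Slofstra and Zhang \cite{SZ24} used small cancellation to produce operator solutions of linear systems, and complexes of groups over incidence graphs were studied by Prytu{\l}a \cite{Pry20}. What we add is the use of two triangle-free configurations at once. One carries the random variables and the other produces a finite group. They are glued in a complex of groups, in whose von Neumann algebra all conditional entropies can be computed to leading order.

The next section recalls the notions we need on matroids and densities, defines the conditional entropy cones, and states the results.

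\section{Preliminaries, framework, and statement of results}

\subsection{Polymatroids and split matroids}
Let $E$ be a finite set. A \emph{polymatroid} on $E$ is a nondecreasing function $g:2^E\to\mathbb R$ with $g(\emptyset)=0$ and
$$g(S)+g(T)\ge g(S\cup T)+g(S\cap T),\qquad S,T\subset E.$$
The polymatroids on $E$ form a polyhedral cone $\Gamma(E)$, which contains the rank functions of matroids.

Let $I$ be a finite set. Let $r$ and $r_t$ $(t\in I)$ be nonnegative integers, and let $H_t$ $(t\in I)$ be subsets of $E$ such that
\begin{equation}\label{split1}
|H_s\cap H_t|\le r_s+r_t-r,\qquad s\ne t.
\end{equation}
We shall consider the functions
\begin{equation}\label{split2}
g(S)=\min\Big\{|S|,\ r,\ \min_{t\in I}\big(|S\setminus H_t|+r_t\big)\Big\}.
\end{equation}
Split matroids were introduced by Joswig and Schr\"oter \cite{JS17}. It is shown in \cite{BKSYY23} that the rank function of a connected split matroid has the form \eqref{split2}, and that every split matroid is a direct sum of a connected one and uniform matroids.

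\begin{remark}\label{re:paving}
A matroid of rank $r\ge1$ is \emph{paving} if all its sets of $r-1$ elements are independent. Its rank function has the form \eqref{split2}, where the $H_t$ are the hyperplanes with at least $r$ elements and $r_t=r-1$. Indeed, two hyperplanes share at most $r-2$ elements, and a set of at least $r$ elements has rank $r-1$ or $r$ according as it lies in some $H_t$ or not.
\end{remark}

The \emph{V\'amos matroid} is the paving matroid of rank $4$ on the union of four disjoint pairs $A,B,C,D$ for which the $H_t$ are
$$A\cup C,\quad A\cup D,\quad B\cup C,\quad B\cup D,\quad C\cup D.$$
Regarding each pair as one element, we get the \emph{V\'amos function} $v$ on $\{A,B,C,D\}$. It equals $2$ on singletons, $3$ on the five pairs listed above, and $4$ on $\{A,B\}$ and on all larger sets. For this function \eqref{ZY} reads $2\le1$. We need the following description of the cone on four elements \cite{MS95,HRSV00}.

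\begin{lemma}\label{lem:rays}
If $|E|=4$, then $\Gamma(E)$ has $41$ extreme rays. Of these, $35$ are spanned by entropy functions of random variables with finite ranges. The other six are spanned by the functions obtained from $v$ by permuting the elements.
\end{lemma}

\subsection{Densities}
Let $\M$ be a von Neumann algebra with a normal faithful tracial state $\tau$. A \emph{density} is an element $\rho\in\M_+$ with $\tau(\rho)=1$. We put
$$\D(\rho)=\tau(\rho\log\rho).$$

\begin{lemma}\label{lem:jensen}
Let $\rho$ be a density and $e$ a projection with $e\rho=\rho$. Then
$$-\log\tau(e)\le \D(\rho)\le\log\tau(\rho^2).$$
\end{lemma}

\begin{proof}
The formula $\int f\,d\mu=\tau(\rho f(\rho))$ defines a probability measure $\mu$ on $(0,\infty)$. We have $\D(\rho)=\int\log u\,d\mu(u)$ and $\int u\,d\mu(u)=\tau(\rho^2)$. Moreover $\int u^{-1}d\mu(u)$ is the trace of the support of $\rho$, which is at most $\tau(e)$. Both bounds follow from Jensen's inequality.
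\end{proof}

Our examples live in the von Neumann algebra $L(G)$ of a countable group $G$, with its canonical trace. Let $\lambda$ be the left regular representation. For a finite subgroup $F\subset G$ put
$$e_F=\frac1{|F|}\sum_{\gamma\in F}\lambda(\gamma),\qquad \rho_F=|F|\,e_F .$$
Then $e_F$ is a projection of trace $1/|F|$ and $\rho_F$ is a density. For finite subgroups $F,F'$ we have
\begin{equation}\label{subgroups}
\tau(\rho_F\rho_{F'})=|F\cap F'|,\qquad\text{and}\qquad e_{F'}\le e_F\ \text{ if }F\subset F'.
\end{equation}

\subsection{Framework}

\begin{definition}
A \emph{system} on $E$ consists of an algebra $(\M,\tau)$ as above, a finite probability space, random variables $(X_i)_{i\in E}$ on this space, and a random density $\rho$ in $\M$ defined on the same space. For $S\subset E$ let $\rho_S=\Ex[\rho\,|X_S]$. The \emph{conditional entropy} of $X_S$ is
\begin{equation}\label{defH}
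H(X_S|\M)=H(X_S)-\Ex\,\D(\rho_S)+\D(\rho_\emptyset).
\end{equation}
We denote by $\GvN(E)$ the closure of the set of all functions $S\mapsto H(X_S|\M)$. We denote by $\Gfin(E)$ the closure of the set of those for which $\dim\M<\infty$.
\end{definition}

For $\M=\mathbb C$, formula \eqref{defH} gives the Shannon entropy. For finite-dimensional $\M$ it gives the usual conditional von Neumann entropy of a classical-quantum state.

\begin{lemma}\label{lem:cone}
\begin{enumerate}[\rm (i)]
\item $\GvN(E)\subset\Gamma(E)$.
\item $\GvN(E)$ is a closed convex cone.
\item If $g\in\GvN(E)$ and $(E_j)_{j\in J}$ is a finite family of subsets of $E$, then the function $S\mapsto g(\bigcup_{j\in S}E_j)$ belongs to $\GvN(J)$.
\end{enumerate}
Assertions {\rm (ii)} and {\rm (iii)} also hold for $\Gfin$.
\end{lemma}

\begin{proof}
(i). Let $\mathcal X_S$ be the product of the ranges of the $X_i$, $i\in S$. Equip $\ell_\infty(\mathcal X_S)\otimes\M$ with the product of the counting measure and $\tau$, and put
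$$\omega_S=\sum_{x\in\mathcal X_S}\delta_x\otimes\Ex\big[\rho\,1_{\{X_S=x\}}\big].$$
For $i\notin S$, a direct computation gives
$$H(X_{S\cup\{i\}}|\M)-H(X_S|\M)=-D\big(\omega_{S\cup\{i\}}\,\|\,1\otimes\omega_S\big),$$
where $D(\cdot\|\cdot)$ is Umegaki's relative entropy. This quantity is nonnegative, because $\omega_{S\cup\{i\}}\le1\otimes\omega_S$ and the logarithm is operator monotone. It is nonincreasing in $S$, because relative entropy does not increase under restriction to a subalgebra \cite[Chapter 5]{OP93}.

(ii). The tensor product of two independent systems gives the sum of their functions. Next let $0<\theta<1$, and equip $\M\oplus\mathbb C$ with the trace $\theta\tau\oplus(1-\theta)$. With probability $\theta$ use the given variables and the density $\theta^{-1}\rho\oplus0$. Otherwise give all variables a new value and use the density $0\oplus(1-\theta)^{-1}$. This multiplies \eqref{defH} by $\theta$.

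(iii). Use the variables $X_{E_j}$.
\end{proof}

\subsection{Statement of results}
Our first result holds for any number of variables.

\begin{theorem}\label{thm:split}
Under the condition \eqref{split1}, the function \eqref{split2} belongs to $\GvN(E)$. Consequently $\GvN(E)$ contains the rank function of every split matroid, of every paving matroid, and of every matroid of rank at most three on $E$.
\end{theorem}

For four variables we obtain a complete description.

\begin{theorem}\label{thm:four}
If $|E|=4$, then $\GvN(E)=\Gamma(E)$. Equivalently, a linear inequality in the entropies $H(X_S|\M)$ of four variables holds for all systems if and only if it is a Shannon inequality.
\end{theorem}

In particular, \eqref{ZY} and the non-Shannon inequalities of \cite{DFZ06,Mat07} in four variables fail under conditioning by as much as the Shannon inequalities allow. We do not know whether $\GvN(E)=\Gamma(E)$ when $|E|\ge5$.

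About finite-dimensional algebras we can prove the following alternative. Recall that a countable group $G$ is \emph{hyperlinear} if $L(G)$ admits a trace-preserving embedding into a tracial ultraproduct of matrix algebras.

\begin{corollary}\label{cor:finite}
At least one of the following is true.
\begin{enumerate}[\rm (i)]
\item Theorems \ref{thm:split} and \ref{thm:four} hold with $\Gfin$ in place of $\GvN$.
\item Some group acting properly and cocompactly on a two-dimensional {\rm CAT(0)} complex is not hyperlinear.
\end{enumerate}
\end{corollary}

Section 3 constructs dense triangle-free configurations. Section 4 proves a general realization theorem, from which the results above are deduced in Section 5.

\section{Triangle-free configurations}

\begin{definition}
Let $I$ be a finite set. A \emph{triangle-free configuration of type $I$} is a nonempty finite set $\Lambda$ with equivalence relations $\sim_t$, $t\in I$, satisfying two conditions.
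\begin{enumerate}
\item[(C1)] If $y\sim_sy'$ and $y\sim_ty'$ with $s\ne t$, then $y=y'$.
\item[(C2)] If $y_1\sim_ry_2\sim_sy_3\sim_ty_1$ with $r,s,t$ distinct, then $y_1=y_2=y_3$.
\end{enumerate}
\end{definition}

We call the elements of $\Lambda$ \emph{lines}. A \emph{point of type $t$} is a pair consisting of $t$ and a class of $\sim_t$, and it is incident to the lines in that class. Thus every line has exactly one point of each type. The \emph{incidence graph} is the resulting bipartite graph on points and lines.

\begin{lemma}\label{lem:girth}
Every embedded cycle in the incidence graph of a triangle-free configuration has at least $8$ edges.
\end{lemma}

\begin{proof}
Distinct points of one line have distinct types. Hence a cycle with $4$ edges contradicts (C1), and a cycle with $6$ edges contradicts (C2).
\end{proof}

The next lemma is a version of the construction in \cite{RS78} for an arbitrary family of subspaces.

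\begin{lemma}\label{lem:behrend}
Let $p$ be an odd prime, and let $N_t$, $t\in I$, be subspaces of $\F_p^R$ with $N_s\cap N_t=0$ for $s\ne t$. There is a set $\Lambda\subset\F_p^R$ with
$$|\Lambda|\ge p^R\exp\big(-C\sqrt{\log p}\,\big)$$
which is a triangle-free configuration for the relations $y\sim_ty'\Leftrightarrow y-y'\in N_t$. The constant $C$ depends only on $R$ and $|I|$.
\end{lemma}

\begin{proof}
Condition (C1) holds for every subset of $\F_p^R$. By Behrend's theorem \cite{Beh46}, applied to the integers in $[1,p/2)$, there is $B\subset\F_p$ with $|B|\ge p\exp(-C_0\sqrt{\log p})$ in which $a+c=2b$ only when $a=b=c$. Here $C_0$ is an absolute constant. The set $B^R\subset\F_p^R$ and its translates have the same property.

Fix an ordered triple $(r,s,t)$ of distinct indices, and put
$$Z=\{(u,w)\in N_r\times N_s:\ u+w\in N_t\}.$$
Both coordinate projections are injective on $Z$, since $N_r\cap N_t=N_s\cap N_t=0$. Their images lie in $N_r$ and $N_s$, so they meet only in $0$. Hence there is a linear map $\pi:\F_p^R\to\F_p^R$ such that
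$$\pi(u)=\pi(w)=u\qquad\text{for all }(u,w)\in Z.$$
For $z\in\F_p^R$ consider the set $\pi^{-1}(z+B^R)$. Suppose that it contains $y_1,y_2,y_3$ with $y_1\sim_ry_2\sim_sy_3\sim_ty_1$. Then $(u,w)=(y_1-y_2,\,y_2-y_3)$ belongs to $Z$, so
$$\pi(y_1)-\pi(y_2)=u=\pi(y_2)-\pi(y_3).$$
This forces $u=0$, and then $w=0$. Thus (C2) holds in this set for the triple $(r,s,t)$.

Choose $z$ uniformly and independently for each ordered triple, and let $\Lambda$ be the intersection of the corresponding sets. Then $\Lambda$ satisfies (C2). Each $y\in\F_p^R$ belongs to $\Lambda$ with probability at least $(|B|/p)^{R|I|^3}$, so some choice gives the stated size.
\end{proof}

\section{The realization theorem}

This section proves the following result, which is more general than Theorem \ref{thm:split}.

\begin{theorem}\label{thm:main}
Let $V=\mathbb Q^R$, and let $W_i$ $(i\in E)$ and $V_t$ $(t\in I)$ be finitely many subspaces of $V$. Let $\nu>0$. Suppose that
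$$V_s+V_t=V\quad(s\ne t),\qquad \dim V_t\ge\nu\quad(t\in I),\qquad R\ge2\nu .$$
Put $W_S=\sum_{i\in S}W_i$. Then $\GvN(E)$ contains the function
\begin{equation}\label{gmain}
g(S)=\min\Big\{\dim W_S,\ R-2\nu,\ \min_{t\in I}\big(\dim(W_S+V_t)-\nu\big)\Big\}.
\end{equation}
\end{theorem}

Let $K$ be a finite group with subgroups $K_t$, $t\in I$. We call this family \emph{admissible} if it satisfies two conditions.
\begin{enumerate}
\item[(A1)] $K_s\cap K_t=\{1\}$ for $s\ne t$.
\item[(A2)] If $abc=1$ with $a\in K_r$, $b\in K_s$, $c\in K_t$ and $r,s,t$ distinct, then $a=b=c=1$.
\end{enumerate}
The proof of Theorem \ref{thm:main} rests on two propositions. The first provides admissible families of nearly the largest size permitted by (A1).

\begin{proposition}\label{pro:local}
Let $|I|\ge2$. There is a sequence of admissible families $(K,(K_t)_{t\in I})$ along which $|K|\to\infty$ and $|K_t|=|K|^{1/2+o(1)}$ for every $t\in I$.
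\end{proposition}

The second attaches a copy of $K$ to each line of a configuration, in such a way that the copies meet only where the lines do.

\begin{proposition}\label{pro:global}
Let $\Lambda$ be a triangle-free configuration of type $I\ne\emptyset$, and let $(K,(K_t)_{t\in I})$ be admissible. There is a countable group $G$ with a subgroup $G_y\cong K$ for each line $y$, and a subgroup $G_x\cong K_t$ for each point $x$ of type $t$, such that:
\begin{enumerate}[\rm (i)]
\item $G_x\subset G_y$ whenever $x$ is incident to $y$;
\item if distinct lines $y,y'$ have a common point $x$, then $G_y\cap G_{y'}=G_x$;
\item if $y,y'$ have no common point, then $G_y\cap G_{y'}=\{1\}$.
\end{enumerate}
The group $G$ acts properly and cocompactly on a two-dimensional {\rm CAT(0)} complex.
\end{proposition}

We prove the propositions in the two subsections below, after deducing the theorem from them.

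\begin{proof}[Proof of Theorem \ref{thm:main}]
Adding further indices $t$ with $V_t=V$ changes neither the hypotheses nor $g$. So we may assume $|I|\ge2$.

\emph{Step 1: the system.} Take $K$ from the sequence in Proposition \ref{pro:local}. By Bertrand's postulate we can choose a prime $p$ between $|K|^{1/(2\nu)}$ and $2|K|^{1/(2\nu)}$. Along the sequence we then have $p\to\infty$ and
\begin{equation}\label{orders}
|K|=p^{2\nu+o(1)},\qquad |K_t|=p^{\nu+o(1)}.
\end{equation}
Fix finite sets of integer vectors spanning the $W_i$ and the $V_t$, and reduce them modulo $p$. For large $p$ every subfamily of these vectors keeps its rank. Hence we may regard $W_i$ and $V_t$ as subspaces of $\F_p^R$, and all their sums have the same dimensions as before.

Let $\Omega$ be the dual space of $\F_p^R$, and let $N_t=V_t^\perp\subset\Omega$. For $s\ne t$ we have $N_s\cap N_t=(V_s+V_t)^\perp=0$. Lemma \ref{lem:behrend} gives a triangle-free configuration $\Lambda\subset\Omega$ with
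$$|\Lambda|=\delta p^R,\qquad \delta=p^{-o(1)}.$$
Let $G$ be the group of Proposition \ref{pro:global} and let $\M=L(G)$. Choose $y\in\Lambda$ uniformly at random, and put
$$X_i=y|_{W_i},\qquad \rho=\rho_{G_y}.$$

Fix $S\subset E$. Write
$$w=\dim W_S,\qquad a=R-w,\qquad a_t=\dim(W_S+V_t)-w,$$
and
$$\varphi(S)=\max\Big\{0,\ 2\nu-a,\ \max_{t\in I}(\nu-a_t)\Big\}.$$
Then $g(S)=w-\varphi(S)$, and the hypotheses give $\varphi(\emptyset)=0$.

The variable $X_S$ is equivalent to the coset $y+W_S^\perp$. It takes at most $p^w$ values, each with probability at most $p^a/|\Lambda|=\delta^{-1}p^{-w}$. Therefore
\begin{equation}\label{classical}
H(X_S)=(w+o(1))\log p .
\end{equation}
Let $\Phi=\Lambda\cap(y+W_S^\perp)$ be the fibre of $X_S$ containing $y$, so that
$$\rho_S=\frac1{|\Phi|}\sum_{y'\in\Phi}\rho_{G_{y'}}.$$
We have $|W_S^\perp|=p^a$ and $|W_S^\perp\cap N_t|=p^{a-a_t}$. Hence $|\Phi|\le p^a$, the fibre meets at most $p^{a_t}$ classes of $\sim_t$, and each of these classes contains at most $p^{a-a_t}$ of its elements.

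\emph{Step 2: the lower bound for $\D(\rho_S)$.} The support of $\rho_S$ is dominated by $\bigvee_{y'\in\Phi}e_{G_{y'}}$, which has trace at most $p^a/|K|$. Now fix $t\in I$. By \eqref{subgroups} and Proposition \ref{pro:global}(i), the support is also dominated by $\bigvee_xe_{G_x}$, where $x$ runs over the points of type $t$ on the lines of $\Phi$. This projection has trace at most $p^{a_t}/|K_t|$. Finally, the support is dominated by $1$. Lemma \ref{lem:jensen} and \eqref{orders} give, uniformly in the fibre,
\begin{equation}\label{lower}
\D(\rho_S)\ge(\varphi(S)-o(1))\log p .
\end{equation}

\emph{Step 3: the upper bound.} By \eqref{subgroups} and Proposition \ref{pro:global}(ii), (iii),
\begin{align*}
\tau(\rho_S^2)&=\frac1{|\Phi|^2}\sum_{y',y''\in\Phi}|G_{y'}\cap G_{y''}|\\
&\le1+\frac1{|\Phi|}\Big(|K|+\sum_{t\in I}|K_t|\,p^{a-a_t}\Big).
\end{align*}
The expectation of $1/|\Phi|$ is the number of nonempty fibres divided by $|\Lambda|$, so it is at most $\delta^{-1}p^{-a}$. By Lemma \ref{lem:jensen}, the concavity of the logarithm and \eqref{orders},
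\begin{equation}\label{upper}
\begin{aligned}
\Ex\,\D(\rho_S)&\le\log\Big(1+\delta^{-1}|K|\,p^{-a}+\delta^{-1}\sum_{t\in I}|K_t|\,p^{-a_t}\Big)\\
&=(\varphi(S)+o(1))\log p .
\end{aligned}
\end{equation}

We now insert \eqref{classical}, \eqref{lower} and \eqref{upper} into \eqref{defH}, using the last two estimates for both $S$ and $\emptyset$. This gives
\begin{equation}\label{limit}
H(X_S|\M)=(g(S)+o(1))\log p,\qquad S\subset E .
\end{equation}
Since $\GvN(E)$ is a closed cone, it contains $g$.
\end{proof}

\subsection{Proof of Proposition \ref{pro:local}}
We apply Lemma \ref{lem:behrend} a second time, now in a plane.

\begin{proof}
Let $q$ be a large prime, and let $N_t$, $t\in I$, be distinct one-dimensional subspaces of $\F_q^2$. Let $\Lambda'\subset\F_q^2$ be the configuration given by Lemma \ref{lem:behrend}, so that $m=|\Lambda'|=q^{2-o(1)}$. Let $K$ be the group of all permutations of $\Lambda'$. Let $K_t$ be the Young subgroup
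$$K_t=\{b\in K:\ by\sim_ty\ \text{ for all }y\in\Lambda'\}.$$
Condition (A1) follows from (C1). Suppose that $abc=1$ as in (A2). For every $y\in\Lambda'$,
$$y\sim_tcy\sim_sbcy\sim_rabcy=y .$$
By (C2) we get $y=cy=bcy$. Hence $c=b=1$, and then $a=1$.

Since $\sim_t$ has at most $q$ classes, the index $[K:K_t]$ is a multinomial coefficient with at most $q$ parts. It is therefore at most $q^m$. On the other hand,
$$\log|K|=\log m!=(2+o(1))\,m\log q .$$
Thus $|K_t|\ge|K|^{1/2-o(1)}$ for all $t$. The matching upper bound follows because (A1) implies $|K_s||K_t|\le|K|$ for $s\ne t$.
\end{proof}

\subsection{Proof of Proposition \ref{pro:global}}
We first recall the criterion for developability from \cite[Chapter II.12]{BH99}. Our convention for the order is opposite to the one used there.

Let $\mathcal Q$ be a finite poset. A \emph{simple complex of groups} over $\mathcal Q$ consists of groups $G_\sigma$, $\sigma\in\mathcal Q$, and injective homomorphisms $G_\sigma\to G_{\sigma'}$ for $\sigma<\sigma'$, compatible with composition. Let $G$ be its direct limit. Let $Y$ be the order complex of $\mathcal Q$, whose simplices are the chains.

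The \emph{local link} at $\sigma$ is the join of two complexes. The first is the order complex of $\{\sigma':\sigma'>\sigma\}$. The second is the order complex of the set of pairs $(\sigma',\gamma G_{\sigma'})$ with $\sigma'<\sigma$ and $\gamma\in G_\sigma$, ordered by
\begin{equation}\label{cosetorder}
(\sigma',\gamma G_{\sigma'})<(\sigma'',\gamma G_{\sigma''})\qquad\text{whenever }\sigma'<\sigma''.
\end{equation}
Suppose that $Y$ is two-dimensional and is built from Euclidean triangles. Then each local link is a graph, and each of its edges corresponds to a triangle of $Y$ containing $\sigma$. We give the edge a length equal to the angle of that triangle at $\sigma$.

The following is \cite[Theorem II.12.28]{BH99}, combined with the link condition in dimension two \cite[Lemma II.5.6]{BH99}.

\begin{lemma}\label{lem:BH}
Suppose that $Y$ is simply connected, and that every embedded cycle in every local link has length at least $2\pi$. Then the canonical maps $G_\sigma\to G$ are injective. Let $\widetilde Y$ be the order complex of the set of all pairs $(\sigma,\gamma G_\sigma)$ with $\sigma\in\mathcal Q$ and $\gamma\in G$, ordered as in \eqref{cosetorder}. With the metric lifted from $Y$, the complex $\widetilde Y$ is {\rm CAT(0)}. The group $G$ acts on it by isometries with quotient $Y$. The vertex $(\sigma,G_\sigma)$ has stabilizer $G_\sigma$, and its link is the local link at $\sigma$.
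\end{lemma}

\begin{proof}[Proof of Proposition \ref{pro:global}]
Let $\mathcal Q$ consist of the points of $\Lambda$, the lines of $\Lambda$ and one further element $o$. Order it by $o<x<y$ whenever the point $x$ is incident to the line $y$. Put
$$G_o=\{1\},\qquad G_x=K_t\ \text{ if $x$ has type }t,\qquad G_y=K,$$
with the inclusions as homomorphisms. The complex $Y$ is the cone over the incidence graph with apex $o$, so it is simply connected. Make each triangle $\{o,x,y\}$ a Euclidean triangle with angle $\pi/2$ at $x$, angles $\pi/4$ at $o$ and $y$, and legs of length $1$. There are three kinds of local links.

The link at $o$ is the incidence graph of $\Lambda$, with edges of length $\pi/4$. By Lemma \ref{lem:girth} its cycles have length at least $2\pi$.

The link at a point $x$ of type $t$ is the complete bipartite graph between the elements of $K_t$ and the lines through $x$. Its edges have length $\pi/2$, so its cycles have length at least $2\pi$.

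The link at a line $y$ joins each $b\in K$ to the cosets $(t,bK_t)$, $t\in I$, by edges of length $\pi/4$. This is the incidence graph of the set $K$ with the relations $b\sim_tb'\Leftrightarrow b^{-1}b'\in K_t$. For these relations, (A1) and (A2) are exactly (C1) and (C2). Lemma \ref{lem:girth} again shows that the cycles have length at least $2\pi$.

Thus Lemma \ref{lem:BH} applies. We regard the $G_\sigma$ as subgroups of $G$, and write $\sigma$ for the vertex $(\sigma,G_\sigma)$ of $\widetilde Y$. Assertion (i) holds by construction. The complex $\widetilde Y$ is locally finite, the stabilizers are finite and $Y$ is finite. So the action is proper and cocompact.

It remains to prove (ii) and (iii). Let $y\ne y'$ and $\gamma\in G_y\cap G_{y'}$. Then $\gamma$ fixes the vertices $y$ and $y'$. Geodesics in $\widetilde Y$ are unique, so $\gamma$ fixes the geodesic $[y,y']$ pointwise. A path of two edges is a local geodesic if its two directions at the middle vertex are at distance at least $\pi$ in the link. In a CAT(0) space it is then a geodesic \cite[Proposition II.1.4]{BH99}.

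Suppose that $y$ and $y'$ have a common point $x$. In the link at $x$ they are distinct vertices on the same side of a bipartite graph, so their distance is at least $\pi$. Hence $[y,y']$ passes through $x$, and $\gamma\in G_x$. Together with (i), this proves (ii).

Suppose that they have no common point. In the link at $o$, any path from $y$ to $y'$ has at least four edges, so their distance is at least $\pi$. Hence $[y,y']$ passes through $o$, and $\gamma\in G_o=\{1\}$. This proves (iii).
\end{proof}

\section{Matroids and information inequalities}

We now deduce the results stated in Section 2.

\begin{proof}[Proof of Theorem \ref{thm:split}]
Take an integer $\nu\ge\max(|E|,1)$ and put $R=r+2\nu$. For each $t$, enlarge $H_t$ to a set $H_t'$ with exactly $r_t+\nu$ elements. We do this by adding elements outside $E$, using different elements for different $t$.

Assign to each $j\in E\cup\bigcup_tH_t'$ a vector $u_j\in\mathbb Q^R$ in such a way that any family of at most $R$ of these vectors is linearly independent. For instance, take distinct points of the moment curve. Let $W_i$ be the span of $u_i$, and let $V_t$ be the span of the $u_j$ with $j\in H_t'$. By \eqref{split1}, for $s\ne t$,
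$$|H_s'\cup H_t'|=r_s+r_t+2\nu-|H_s\cap H_t|\ge R,$$
so $V_s+V_t=\mathbb Q^R$. Also $\dim V_t=\min(R,r_t+\nu)\ge\nu$ and $R\ge2\nu$. Thus Theorem \ref{thm:main} applies. For $S\subset E$ we have
$$\dim W_S=|S|,\qquad R-2\nu=r,$$
and
$$\dim(W_S+V_t)-\nu=\min\{r+\nu,\ |S\setminus H_t|+r_t\}.$$
Hence the function \eqref{gmain} coincides with \eqref{split2}.

This covers connected split matroids, uniform matroids and, by Remark \ref{re:paving}, paving matroids. Direct sums are covered by Lemma \ref{lem:cone}(ii) and (iii). A simple matroid of rank at most three is paving. Loops and parallel elements are restored by Lemma \ref{lem:cone}(iii), with each $E_j$ empty or a singleton.
\end{proof}

\begin{remark}
In this construction each $X_i$ is a single element of $\F_p$. Regard one variable $X_0$ as a secret, the other variables as shares, and $\M$ as public side information. By \eqref{limit}, the entropy of $X_0$ given $X_S$ and $\M$ is $o(\log p)$ if $0$ lies in the closure of $S$ in the matroid, and $(1-o(1))\log p$ otherwise. In this asymptotic entropic sense, every port of a paving matroid admits ideal secret sharing with side information in a von Neumann algebra. In perfect classical schemes for the ports of the V\'amos matroid, some share must be longer than the secret by a constant factor \cite{BLP08}.
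\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:four}]
By Lemma \ref{lem:cone}(i) and (ii), it suffices to show that $\GvN(E)$ contains the extreme rays of $\Gamma(E)$. The $35$ classical rays of Lemma \ref{lem:rays} are obtained with $\M=\mathbb C$. The V\'amos matroid is paving, so its rank function is covered by Theorem \ref{thm:split}. Applying Lemma \ref{lem:cone}(iii) to its four pairs, in every order, gives the remaining six rays. The statement about inequalities follows by duality of closed convex cones.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:finite}]
Suppose that (ii) is false. Then every group $G$ produced by Proposition \ref{pro:global} is hyperlinear. Consider a system from the proof of Theorem \ref{thm:main}, and embed $L(G)$ into an ultraproduct $\prod_{\mathcal U}(M_{d_m},\mathrm{tr})$.

Each of the finitely many densities $\rho_{G_y}$ lifts to a bounded sequence of positive matrices $\rho_y^{(m)}$. Their normalized traces tend to $1$ along $\mathcal U$, so we may assume that they are densities. For every probability vector $(c_y)$ and every polynomial $f$,
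$$\lim_{m\to\mathcal U}\mathrm{tr}\,f\Big(\sum_yc_y\rho_y^{(m)}\Big)=\tau\Big(f\Big(\sum_yc_y\rho_{G_y}\Big)\Big).$$
By uniform approximation on a bounded interval, the same holds for $f(u)=u\log u$. Keeping the variables $X_i$ and using the densities $\rho_y^{(m)}$, we therefore obtain finite-dimensional systems whose conditional entropies converge along $\mathcal U$ to $H(X_S|L(G))$.

Hence Theorem \ref{thm:main} holds for $\Gfin$. Since Lemma \ref{lem:cone}(ii) and (iii) hold for $\Gfin$, the two preceding proofs give (i).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Beh46} F. A. Behrend, On sets of integers which contain no three terms in arithmetical progression, Proc. Nat. Acad. Sci. U.S.A. 32 (1946), 331--332.

\bibitem{BLP08} A. Beimel, N. Livne and C. Padr\'o, Matroids can be far from ideal secret sharing, Theory of Cryptography, Lecture Notes in Comput. Sci. 4948, Springer, 2008, 194--212.

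\bibitem{BKSYY23} K. B\'erczi, T. Kir\'aly, T. Schwarcz, Y. Yamaguchi and Y. Yokoi, Hypergraph characterization of split matroids, J. Combin. Theory Ser. A 194 (2023), 105697.

\bibitem{BFS16} M. Berta, F. Furrer and V. B. Scholz, The smooth entropy formalism for von Neumann algebras, J. Math. Phys. 57 (2016), 015213.

\bibitem{BH99} M. R. Bridson and A. Haefliger, Metric Spaces of Non-Positive Curvature, Grundlehren Math. Wiss. 319, Springer, 1999.

\bibitem{CLW12} J. Cadney, N. Linden and A. Winter, Infinitely many constrained inequalities for the von Neumann entropy, IEEE Trans. Inform. Theory 58 (2012), 3657--3663.

\bibitem{CY02} T. H. Chan and R. W. Yeung, On a relation between information inequalities and group theory, IEEE Trans. Inform. Theory 48 (2002), 1992--1995.

\bibitem{CU03} H. Cohn and C. Umans, A group-theoretic approach to fast matrix multiplication, Proc. 44th IEEE Symposium on Foundations of Computer Science, 2003, 438--449.

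\bibitem{DFZ06} R. Dougherty, C. Freiling and K. Zeger, Six new non-Shannon information inequalities, Proc. IEEE International Symposium on Information Theory, 2006, 233--236.

\bibitem{Fan26} M. Fanizza, Quantum entropies violate classical entropy inequalities without entanglement, arXiv:2612.06097.

\bibitem{GW13} D. Gross and M. Walter, Stabilizer information inequalities from phase space distributions, J. Math. Phys. 54 (2013), 082201.

\bibitem{HRSV00} D. Hammer, A. Romashchenko, A. Shen and N. Vereshchagin, Inequalities for Shannon entropy and Kolmogorov complexity, J. Comput. System Sci. 60 (2000), 442--464.

\bibitem{JS17} M. Joswig and B. Schr\"oter, Matroids from hypersimplex splits, J. Combin. Theory Ser. A 151 (2017), 254--284.

\bibitem{Kac18} T. Kaced, The entropy region is not closed under duality, arXiv:1611.04109.

\bibitem{LMRW13} N. Linden, F. Mat\'u\v{s}, M. B. Ruskai and A. Winter, The quantum entropy cone of stabiliser states, Proc. TQC 2013, LIPIcs 22, 270--284.

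\bibitem{Mat07} F. Mat\'u\v{s}, Infinitely many information inequalities, Proc. IEEE International Symposium on Information Theory, 2007, 41--44.

\bibitem{MS95} F. Mat\'u\v{s} and M. Studen\'y, Conditional independences among four random variables I, Combin. Probab. Comput. 4 (1995), 269--278.

\bibitem{MNWW11} D. Mayhew, M. Newman, D. Welsh and G. Whittle, On the asymptotic proportion of connected matroids, European J. Combin. 32 (2011), 882--890.

\bibitem{OP93} M. Ohya and D. Petz, Quantum Entropy and Its Use, Springer, 1993.

\bibitem{Pip03} N. Pippenger, The inequalities of quantum information theory, IEEE Trans. Inform. Theory 49 (2003), 773--789.

\bibitem{Pry20} T. Prytu{\l}a, Graphical complexes of groups, arXiv:2004.08187.

\bibitem{RS78} I. Z. Ruzsa and E. Szemer\'edi, Triple systems with no six points carrying three triangles, Combinatorics (Keszthely, 1976), Vol. II, North-Holland, 1978, 939--945.

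\bibitem{SZ24} W. Slofstra and L.-M. Zhang, Operator solutions of linear systems and small cancellation, arXiv:2412.10305.

\bibitem{Sun26} H. Sun, Which classical entropy inequalities hold for quantum states? A five-party counterexample and the pure Gaussian cone, arXiv:2612.03820.

\bibitem{Wal14} M. Walter, Multipartite quantum states and their marginals, arXiv:1410.6820.

\bibitem{ZY98} Z. Zhang and R. W. Yeung, On characterization of entropy function via information inequalities, IEEE Trans. Inform. Theory 44 (1998), 1440--1452.

\end{thebibliography}

\end{document}
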